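\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\title{Oriented planar graphs are 3-mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\DEF}[1]{{\em #1\/}}
\newcommand{\C}{{\cal C}}
\newcommand{\Ob}{{\cal O}}

\begin{document}

\maketitle

\begin{abstract}
Bousquet, Havet, Nisse, Picasarri-Arrieta and Reinald conjectured that any two partitions of an oriented planar graph into three acyclic sets can be transformed into each other by moving one vertex at a time. We prove this conjecture. The proof works for lists of size three and for an arbitrary family of forbidden cycles. In particular, it applies to partitions of planar graphs into three induced forests.
\end{abstract}

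\section{Introduction}

An \DEF{oriented graph} is a digraph obtained by orienting the edges of a simple graph. Following Neumann-Lara \cite{N1982}, a \DEF{$k$-coloring} of a digraph $D$ is a map $V(D)\to\{1,\dots,k\}$ under which no directed cycle is monochromatic. We say that a coloring can be \DEF{transformed} into another if they are joined by a sequence of colorings in which consecutive terms differ at one vertex. The digraph is \DEF{$k$-mixing} if any two of its $k$-colorings can be transformed into each other.

This notion was introduced by Bousquet, Havet, Nisse, Picasarri-Arrieta and Reinald \cite{BHNPR}, to whom the following conjecture is due.

\begin{conjecture}
\label{conj:mixing}
Every oriented planar graph is $3$-mixing.
\end{conjecture}

Two colors are not enough: \cite{BHNPR} contains an oriented planar graph with a 2-coloring in which no vertex can be recolored. The results of the same paper show that oriented planar graphs are 4-mixing, and that each of their 3-colorings allows at least one move. Nisse, Picasarri-Arrieta and Sau \cite{NPS} proved that $O(n^3)$ moves suffice with four colors, where $n$ is the number of vertices. With three colors, mixing was known when the underlying graph is 4-degenerate \cite{BHNPR}, and when every vertex has in-degree or out-degree at most two \cite{P2024}. These arguments rest on vertices of small degree, and do not cover planar graphs of minimum degree five in general. We settle the conjecture.

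\begin{theorem}
\label{thm:main}
Every oriented planar graph is $3$-mixing.
\end{theorem}

The orientation turns out to play no role, and the vertices may have different lists of colors. Let $G$ be a simple graph, let $L$ assign a finite list of colors to each vertex, and let $\C$ be any family of cycles of $G$. An \DEF{$(L,\C)$-coloring} gives each vertex a color from its list so that no cycle of $\C$ is monochromatic.

\begin{theorem}
\label{thm:general}
Let $G$ be a simple planar graph, let $\C$ be a family of cycles of $G$, and suppose that $|L(v)|\ge3$ for every vertex $v$. Then any two $(L,\C)$-colorings of $G$ can be transformed into each other.
\end{theorem}

Theorem \ref{thm:main} is the case where $\C$ consists of the directed cycles. If $\C$ contains all cycles, we obtain that the partitions of a planar graph into three induced forests, which exist by \cite{CKW}, are connected by single-vertex moves.

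We use two observations similar to those with which Harutyunyan and Mohar \cite{HM} proved that planar digraphs of digirth five are 2-colorable (see \cite{LM} for digirth four). In the plane, monochromatic cycles of different colors cannot cross, so a monochromatic piece shields one side from recolorings on the other. Moreover, a cycle that passes through two edges of a triangle can be shortened by the third. We apply these observations to a monochromatic connected set that grows from the outer face. Reducible configurations are found next to this set rather than by discharging. The induction on the outer face is modeled on Thomassen's \cite{T1994}, which was earlier adapted to recoloring of proper colorings by Dvo\v{r}\'ak and Feghali \cite{DF}.

Section 2 sets up a stronger statement, and Section 3 proves it.

\section{Unavoidable configurations}

Let $G$ be a simple plane graph whose outer face is bounded by a cycle $t\,b_1\dots b_r$, where $r\ge2$. We call $t$ the \DEF{root} and write
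\[ p=b_1,\qquad w=b_r. \]
Vertices off this cycle are \DEF{inner}. Every vertex $v$ has a list $L(v)$, and $L(t)=\{c\}$.

For each color $a$ we are given a family $\Ob_a$ of vertex sets, the \DEF{obstructions} of color $a$. All vertices of such an obstruction have $a$ in their lists. The obstruction is \DEF{monochromatic} if they all receive color $a$. A \DEF{coloring} is a choice of colors from the lists with no monochromatic obstruction. Whenever we shrink a list, we discard the obstructions that can no longer be monochromatic.

Every obstruction $F$ is required to be of one of two kinds.
\begin{itemize}
\item $F$ is \DEF{cyclic} if $|F|\ge2$, the graph $G[F]$ is connected and has no cutvertex other than $t$, and every vertex of $F-t$ with only one neighbor in $F$ is an inner neighbor of $t$ with $t\in F$. In particular, a cyclic obstruction that avoids $t$ is 2-connected.
\item $F$ is a \DEF{link} if $F=\{b_i,b_j\}$, where $i<j$ and $b_ib_j$ is an edge. Its \DEF{tail} is $b_i$ and its \DEF{head} is $b_j$.
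\end{itemize}
The root should be thought of as a monochromatic connected set that has been contracted. A link is what remains of a former root after it has been deleted.

We require that no vertex be the tail of two links, where links of different colors count as different. The \DEF{trigger} of a tail is the color of its link. An inner neighbor of $t$ with $c$ in its list has trigger $c$. Other vertices have no trigger. Let $L_0(v)$ be $L(v)$ without the trigger of $v$. These data form an \DEF{instance} if
\begin{enumerate}
\item[(i)] $|L_0(v)|\ge2$ for $v\in\{b_1,\dots,b_{r-1}\}$ and for every inner neighbor $v$ of $t$;
\item[(ii)] $|L(v)|\ge3$ for every other inner vertex $v$;
\item[(iii)] $L(w)$ contains a color different from $c$.
\end{enumerate}
The \DEF{size} of the instance is $\sum_v|L(v)|$. It is \DEF{mixing} if any two of its colorings can be transformed into each other.

\begin{theorem}
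\label{thm:instance}
Every instance is mixing.
\end{theorem}

Adding an edge inside the outer cycle yields an instance with the same size and the same colorings. So we may assume, when convenient, that $G$ is a \DEF{near-triangulation}, that is, all inner faces are triangles.

A \DEF{chord at $t$} is an edge $tb_j$ with $1<j<r$. We consider five configurations. In the last four, there is no chord at $t$.
\begin{itemize}
\item[$Q_1$:] There is a chord at $t$.
\item[$Q_2$:] $|L(w)|\ge2$, and $w$ is not adjacent to $p$.
\item[$Q_3$:] $|L(w)|\ge2$, and $w$ is adjacent to $p$.
\item[$Q_4$:] $|L(w)|=1$, and some inner vertex with a trigger is not adjacent to $p$.
\item[$Q_5$:] $|L(w)|=1$, and all inner vertices with a trigger are adjacent to $p$.
\end{itemize}
By definition, every instance contains one of $Q_1,\dots,Q_5$.

\section{Reducibility}

We first construct some colorings whose classes induce forests. In the next two lemmas, a plane graph with at least three vertices may be assumed to be a near-triangulation. To arrange this, join a new vertex to all vertices of the outer face, triangulate, and delete the new vertex.

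\begin{lemma}
\label{lem:universal}
Let $y$ and $s$ be distinct vertices on the outer face of a plane graph $H$, and let the color of $s$ be prescribed. Suppose that the remaining vertices have lists of size at least two on the outer face, and at least three elsewhere. Then $H-y$ can be colored from the lists so that every color class together with $y$ induces a forest.
\end{lemma}

\begin{proof}
We use induction, the case of two vertices being trivial. Suppose that the outer cycle has a chord $su$. It splits $H$ into $H_1$ and $H_2$, where $y\in V(H_1)$. Apply induction to $H_1$, and to $H_2$ with $u$ in the role of $y$. Two forests that meet within the edge $su$ have a forest as their union, so the two colorings combine as required.

Otherwise, let $u\ne y$ be a neighbor of $s$ on the outer cycle. Give $u$ a color different from that of $s$, and remove the color of $s$ from the lists of its inner neighbors. Apply induction to $H-s$ with $u$ in the role of $s$. The vertex $s$ has at most one neighbor in the union of its class with $\{y\}$, so it lies on no cycle there.
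\end{proof}

The second lemma is the variable-degeneracy form of Thomassen's argument \cite{T1994,T1995}; see Sittitrai and Nakprasit \cite{SN}. We include the proof for completeness.

\begin{lemma}
\label{lem:degenerate}
Let $q$ be a vertex with a prescribed color on the outer face of a plane graph $H$. For each $v\ne q$ and each color $a$, let $f_a(v)\in\{0,1,2\}$. Suppose that $\sum_a f_a(v)$ is at least $3$ on the outer face, and at least $5$ elsewhere. Then $H$ has a coloring $\theta$ and a vertex ordering starting with $q$ in which each $v\ne q$ has fewer than $f_{\theta(v)}(v)$ earlier neighbors of color $\theta(v)$.
\end{lemma}

\begin{proof}
We may assume that $H$ has at least three vertices. Let $v_1\dots v_k$ be the outer cycle, with $v_1=q$. Give $v_2$ a color $a\ne\theta(v_1)$ with $f_a(v_2)>0$. We show by induction that, for any colors of $v_1$ and $v_2$, there is an ordering starting with $v_1,v_2$ in which all other vertices satisfy the condition.

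If there is a chord, treat the side containing the edge $v_1v_2$ first. Then treat the other side with the ends of the chord precolored, and append its remaining vertices to the ordering.

Otherwise let $v=v_k$, and let $u_1,\dots,u_m$ be its inner neighbors. Lower $f_{\theta(v_1)}(v)$ by one if it is positive. The values at $v$ still sum to at least two. If some $f_a(v)$ is still $2$, set every $f_a(u_i)$ to zero and apply induction to $H-v$. Then give $v$ color $a$ and place it last.

If not, there are two colors $a,a'$ of value $1$ at $v$. Lower every positive $f_a(u_i)$ and $f_{a'}(u_i)$ by one, and apply induction to $H-v$. Give $v$ a color in $\{a,a'\}\setminus\{\theta(v_{k-1})\}$ and place it third.
\end{proof}

A choice of colors from the lists of an instance is \DEF{tame} if every color class induces a forest and no vertex receives its trigger. A tame choice is a coloring. Indeed, no link is monochromatic. A monochromatic cyclic obstruction would induce a tree, and a leaf other than $t$ would be an inner neighbor of $t$ of color $c$.

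\begin{lemma}
\label{lem:tame}
In every instance there is a choice $\theta$ of colors on $G-w$ that gives color $c$ to no neighbor of $t$, and that extends to a tame coloring with any color of $L(w)$ on $w$.
\end{lemma}

\begin{proof}
Let $q_1=p,q_2,\dots,q_m=w$ be the neighbors of $t$ among $b_1,\dots,b_r$, in this order. For $i<m$, give $q_i$ a color from $L_0(q_i)\setminus\{c\}$. Let $H_i$ be the part of $G$ between the edges $tq_i$ and $tq_{i+1}$, with $t$ deleted. Apply Lemma \ref{lem:universal} to $H_i$ with the lists $L_0$, with $s=q_i$ and $y=q_{i+1}$. The graphs $H_i$ are joined in a chain at single vertices, so every class induces a forest in $G-t$, whatever the color of $w$. Finally, $w$ is the only neighbor of $t$ that can have color $c$.
\end{proof}

\begin{lemma}
\label{lem:switch}
Suppose that an instance contains $Q_4$. Let $y$ be an inner vertex with a trigger that is not adjacent to $p$, and let $e\in L_0(y)$. Then $G-y$ can be colored from the lists $L_0$ so that every class induces a forest, both when $y$ has color $c$ and when it has color $e$.
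\end{lemma}

\begin{proof}
Suppose first that $y$ has a neighbor among $b_2,\dots,b_{r-1}$, and let $q$ be the first one. The path $tyq$ splits $G$ into a part $G_1$ containing $p$ and a part $G_2$ containing $w$. Color $G_2-\{t,y\}$ by applying Lemma \ref{lem:universal} to $G_2-t$, with $s=w$ and the lists $L_0$. If $y$ has no such neighbor, put $q=w$, $G_1=G$ and $G_2=G[\{t,y,w\}]$. In both cases, $y$ is the only neighbor of $t$ in $G_2$ that can have color $c$. So the classes induce forests in $G_2$ for both colors of $y$.

Let $H=G_1-\{t,y\}$. For $v\in V(H)-q$, start with $f_a(v)=2$ if $a\in L_0(v)$, and $f_a(v)=0$ otherwise. Lower $f_c(p)$ to at most $1$. For every neighbor $v$ of $y$, set $f_c(v)=0$ and lower $f_e(v)$ to at most $1$. Such a neighbor is an inner vertex of $G$, so it has two colors other than $c$, and its values still sum to at least $3$. All neighbors of $t$ and $y$ in $H$ lie on the outer face of $H$. Hence Lemma \ref{lem:degenerate} applies.

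Add the vertices of $H-q$ to $G_2$ in the resulting order. When a vertex is added, at most one of its neighbors already present has its color, counting $t$ and $y$. Thus no monochromatic cycle arises.
\end{proof}

For the rest of this section, suppose that $I$ is an instance of minimum size that is not mixing, and that its graph $G$ is a near-triangulation. A configuration is \DEF{reducible} if it cannot occur in $I$.

Fix $\theta$ as in Lemma \ref{lem:tame}. Its extensions to $w$ can be transformed into each other. Call a coloring \DEF{bad} if it cannot be transformed into them, and fix a bad coloring $\alpha$. Every coloring into which $\alpha$ can be transformed is also bad. Note that $G$ is not a triangle, since otherwise recoloring $p$ with $\theta(p)$ would turn $\alpha$ into an extension of $\theta$.

\begin{lemma}
\label{lem:bad}
In a bad coloring, every vertex with a trigger receives its trigger. If $|L(w)|\ge2$, then $w$ receives color $c$.
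\end{lemma}

\begin{proof}
Otherwise, delete the trigger from the list of the offending vertex, or shrink $L(w)$ to the color that $w$ has. This gives a smaller instance, which is mixing. Its colorings include the bad coloring and an extension of $\theta$, a contradiction.
\end{proof}

The next two lemmas use a monochromatic edge at the root as a barrier, and a chord at the root in a similar way.

\begin{lemma}
\label{lem:triangle}
Let $x$ be a common neighbor of $t$ and $p$ with $|L(x)|\ge2$ and $\alpha(x)=c$. Then no vertex strictly inside the triangle $txp$ has a trigger.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices strictly inside the triangle. We keep the colors of $\alpha$ outside $U$ and describe the colorings of $U$ by a smaller instance.

In $G[U\cup\{t,x,p\}]$, contract the vertices of the triangle that have color $c$ into a root $t'$, and delete parallel edges. If $\alpha(p)\ne c$, give $p$ the list $\{\alpha(p)\}$ and add a vertex $b$ so that $t'bp$ bounds a face. If $\alpha(p)=c$, add vertices $b,b'$ so that $t'bb'$ bounds a face. Take this face as the outer face. The list of $b$ consists of two new colors, and that of $b'$ of one new color.

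Consider an obstruction $F$ that meets $U$ and whose vertices outside $U$ all have the color of $F$ under $\alpha$. It is cyclic. If $F\subseteq U$, we keep it. If its color is not $c$, then it avoids $t$ and $x$. As it has no cutvertex, it lies in $U\cup\{p\}$, and again we keep it.

In the remaining case we replace $F$ by $F'=(F\cap U)\cup\{t'\}$. Every path in $G[F]$ that leaves $U$ does so through a contracted vertex. Hence $F'$ is connected and has no cutvertex other than $t'$. Since all vertices of $U$ are inner, $F'$ is cyclic.

We have obtained an instance. It is smaller than $I$, because its three outer lists have total size four, while those of $t,x,p$ have total size at least five. So it is mixing. By Lemma \ref{lem:tame}, we can transform $\alpha$, changing colors only in $U$, so that no neighbor of $t$ in $U$ has color $c$. The claim follows from Lemma \ref{lem:bad}.
\end{proof}

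\begin{lemma}
\label{lem:Q1}
Configuration $Q_1$ is reducible.
\end{lemma}

\begin{proof}
Let $q=b_j$ be the end of a chord at $t$, with $j$ as small as possible. The chord splits $G$ into $G_1$, bounded by $tb_1\dots b_j$, and $G_2$, bounded by $tb_j\dots b_r$. Put $R=V(G_1)\setminus\{t,q\}$. Let $I_i$ be the instance on $G_i$ formed by the obstructions contained in $V(G_i)$.

Call the other obstructions \DEF{crossing}. A crossing obstruction is cyclic. It contains $t$, since otherwise $q$ would be a cutvertex of it. In particular, all crossing obstructions have color $c$.

The \DEF{trace} of a crossing obstruction $F$ in $G_i$ is $F\cap V(G_i)$, with $q$ omitted if $t$ is its only neighbor in this set. A trace is cyclic. Indeed, a path through the other side can be shortened by the edge $tq$, and vertices other than $t$ and $q$ keep all their neighbors in $F$.

For a coloring $\phi$ of $I$, obtain $I_i(\phi)$ from $I_i$ by adding the trace of every crossing $F$ whose vertices outside $V(G_i)-q$ all have color $c$ under $\phi$. This instance is smaller than $I$, so it is mixing. The restriction of $\phi$ is a coloring of it. Conversely, each of its colorings that agrees with $\phi$ at $q$ gives a coloring of $I$ when combined with $\phi$ outside $G_i$.

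We first show that every coloring $\phi$ can be transformed into one in which $q$ does not have color $c$. Suppose that $\phi(q)=c$. By Lemma \ref{lem:tame}, $I_2(\phi)$ has a coloring in which $q$ has another color. Follow a transformation towards it, and stop just before $q$ is first recolored, say with $e$. Let $\phi'$ be the coloring of $I$ at this moment.

Next take $I_1(\phi')$ with $L(q)$ shrunk to $\{c,e\}$. By Lemma \ref{lem:tame}, it has a coloring in which $q$ has color $e$. Again follow a transformation, stopping just before $q$ is first recolored. Now recoloring $q$ with $e$ makes no obstruction in $G_1$ or $G_2$ monochromatic. The same is true of crossing obstructions, as they have color $c$.

So assume that $\phi(q)\ne c$. Let $\theta_1$ be the choice of colors on $R$ given by Lemma \ref{lem:tame} for $I_1$. Using $I_1(\phi)$ with $L(q)$ shrunk to $\{\phi(q)\}$, we can change the colors on $R$ to $\theta_1$.

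Finally, $\theta_1$ combines with every coloring of $I_2$ into a coloring of $I$. Obstructions within $G_1$ are excluded by tameness. A monochromatic crossing obstruction would meet $G_1$ in a tree that contains $t$ and a vertex of $R$, and in which $q$ is the only neighbor of $t$. This tree would have a leaf in $R$ not adjacent to $t$, which is impossible for a cyclic obstruction. Since $I_2$ is mixing, so is $I$, a contradiction.
\end{proof}

From now on, there is no chord at $t$. The next two configurations are reduced by letting the root grow.

\begin{lemma}
\label{lem:Q2Q4}
Configurations $Q_2$ and $Q_4$ are reducible.
\end{lemma}

\begin{proof}
For $Q_2$, let $x=w$. For $Q_4$, let $x$ be an inner vertex with a trigger that is not adjacent to $p$. By Lemma \ref{lem:bad}, $\alpha(x)=c$. In particular, $\{t,x\}$ is not an obstruction.

Shrink $L(x)$ to $\{c\}$. If a remaining link has head $x$, delete $c$ from the list of its tail. Now contract the edge $tx$ into the root, delete parallel edges, and replace the cyclic obstructions by their images. For $Q_2$ we have $r\ge3$, and the new outer cycle is $tb_1\dots b_{r-1}$. For $Q_4$ the outer cycle is unchanged.

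The images are connected and have no cutvertex other than the root. A vertex whose number of neighbors in an obstruction drops is a common neighbor of $t$ and $x$ with $c$ in its list. It is not $p$, which is not adjacent to $x$. It is not $w$, since either $w=x$ or $c\notin L(w)$. As there is no chord at $t$, it is inner. Hence the images are cyclic. Conditions (i)--(iii) are preserved, so we have a smaller instance. Consequently, all colorings of $I$ that give $x$ color $c$ can be transformed into each other.

For $Q_2$, these colorings include $\alpha$ and an extension of $\theta$, a contradiction.

For $Q_4$, apply Lemma \ref{lem:switch} with $y=x$. With color $e$ on $x$, we get a tame coloring. With color $c$ on $x$, we also get a coloring: a monochromatic obstruction would be a tree with no leaves other than $t$ and $x$, so it would be $\{t,x\}$. Thus $\alpha$ can be transformed into a coloring in which $x$ avoids its trigger. This contradicts Lemma \ref{lem:bad}.
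\end{proof}

In the last two configurations we delete the root and choose a new one. Let $w,z_1,\dots,z_s,p$ be the neighbors of $t$ in their order around $t$. Then $G-t$ is bounded by the cycle
\begin{equation}
\label{eq:order}
z_1\dots z_s\,b_1\dots b_r,
\end{equation}
and all its inner vertices have lists of size at least three.

Suppose that the only neighbors of $t$ that may have $c$ in their lists are $p$ and one neighbor $x$ of $p$. Let $F$ be an obstruction containing $t$. If $t$ has only one neighbor in $F$, then this neighbor is not a cutvertex, so $F=\{t,x\}$ and $x$ is inner. Otherwise, the path $xtp$ can be shortened by the edge $xp$, and we have:
\begin{equation}
\label{eq:short}
\text{$F$ contains $x$ and $p$, and $F-t$ is 2-connected or equal to $\{x,p\}$.}
\end{equation}
Replacing $F$ by $F-t$ does not change the set of colorings.

Suppose now that all obstructions in $G-t$ are 2-connected or are links whose tail precedes the head in the order \eqref{eq:order}. Let $u$ be a vertex of \eqref{eq:order} that is not a tail, such that no link has its tail before $u$ and its head after $u$. To \DEF{reroot at $u$}, shrink $L(u)$ to $\{\alpha(u)\}$, and delete $\alpha(u)$ from the tail of every remaining link with head $u$. Then read \eqref{eq:order} cyclically, starting with $u$ as the root. Tails still precede heads. So the result is an instance, smaller than $I$, provided that every other vertex of \eqref{eq:order} has two colors besides its trigger.

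\begin{lemma}
\label{lem:Q3Q5}
Configurations $Q_3$ and $Q_5$ are reducible.
\end{lemma}

\begin{proof}
We begin with $Q_5$. By Lemma \ref{lem:bad}, every inner vertex with a trigger has color $c$ under $\alpha$. If there were two of them, one would lie inside the triangle formed by the other with $t$ and $p$, contrary to Lemma \ref{lem:triangle}. If there is none, then no obstruction contains $t$.

If there is exactly one, call it $x$. Then $\{t,x\}$ is not an obstruction, and we replace every obstruction $F$ containing $t$ by $F-t$. Should $\{x,p\}$ arise in \eqref{eq:short}, it becomes a link with tail $x$. This is allowed, because $x$ precedes $p$ in \eqref{eq:order} and has two colors besides $c$.

In either case, delete $t$ and reroot at $w$. Since $|L(w)|=1$, we obtain a smaller instance with the same colorings, a contradiction.

Now consider $Q_3$. By Lemma \ref{lem:bad}, $\alpha(w)=c$. All inner neighbors of $t$ lie inside the triangle $twp$, so by Lemma \ref{lem:triangle} none of them has $c$ in its list. Thus \eqref{eq:short} holds with $x=w$ for every obstruction containing $t$.

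\textbf{Case 1: $\alpha(p)=c$.}
Then $\{t,p,w\}$ is not an obstruction. Replace every obstruction $F$ containing $t$ by the 2-connected set $F-t$, delete $t$, and reroot at $w$. The colorings of this smaller instance are the colorings of $I$ that give $w$ color $c$. They include $\alpha$ and an extension of $\theta$, a contradiction.

\textbf{Case 2: $\alpha(p)\ne c$.}
Let $v_0=p$. As long as $v_i$ is a tail, let $v_{i+1}$ be the head of its link and let $a_i$ be the color of the link. This ends at a vertex $u=v_k$ that is not a tail, where $k\ge0$. For $i<k$, Lemma \ref{lem:bad} gives $\alpha(v_i)=a_i$, and hence $\alpha(v_{i+1})\ne a_i$.

Delete $c$ from $L(v_0)$, and delete $a_i$ from $L(v_{i+1})$ for each $i<k$. The coloring $\alpha$ survives. All obstructions containing $t$ are discarded, and so are the links $\{v_i,v_{i+1}\}$. Each of $v_0,\dots,v_{k-1}$ had at least three colors. It now has at least two and is no longer a tail.

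No remaining link has its tail before $u$ and its head after $u$. Indeed, its tail would lie strictly between some $v_i$ and $v_{i+1}$, so its edge would cross the edge $v_iv_{i+1}$. We may therefore delete $t$ and reroot at $u$. We obtain a smaller instance $I'$ whose colorings, with $t$ restored, are colorings of $I$ and include $\alpha$.

Let $y=w$ if $k=0$, and $y=p$ otherwise. Then $y\ne u$, the vertex $y$ is not a tail in $I'$, and it has at least two colors. Apply Lemma \ref{lem:universal} to $G-t$ with $s=u$, using the lists of $I'$ with the triggers of the tails removed. All obstructions of $I'$ other than links are 2-connected, so we obtain a coloring of $I'$ with any desired color of its list on $y$.

Since $I'$ is mixing, $\alpha$ can be transformed into a coloring in which $w$ does not have color $c$ (if $k=0$), or in which $p$ does not have color $a_0$ (if $k\ge1$). Both outcomes contradict Lemma \ref{lem:bad}.
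\end{proof}

The main results now follow.

\begin{proof}[Proof of Theorems \ref{thm:instance}, \ref{thm:general} and \ref{thm:main}]
A smallest instance that is not mixing would contain one of $Q_1,\dots,Q_5$. Lemmas \ref{lem:Q1}--\ref{lem:Q3Q5} exclude all of them, and this proves Theorem \ref{thm:instance}.

Let $G$, $L$ and $\C$ be as in Theorem \ref{thm:general}. Draw $G$ inside a new triangle $tb_1b_2$. Give its vertices disjoint lists of new colors, of sizes $1$, $2$ and $1$. Let $\Ob_a$ consist of the vertex sets of those cycles in $\C$ whose vertices all have $a$ in their lists. These obstructions are cyclic, so we have an instance. The restrictions of its colorings to $G$ are exactly the $(L,\C)$-colorings, and transformations restrict to transformations. This proves Theorem \ref{thm:general}, and with it Theorem \ref{thm:main}.
\end{proof}

\section{Concluding remarks}

Our induction calls on several smaller instances in one step, and it gives no polynomial bound on the number of moves. As mentioned above, such a bound is known for four colors \cite{NPS}.

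\begin{question}
Can any two $3$-colorings of an $n$-vertex oriented planar graph be transformed into each other by a number of moves that is polynomial in $n$?
\end{question}

Theorem \ref{thm:general} does not extend to the projective plane or the torus. The graph $K_6$ embeds in both, and if all its cycles are forbidden, no vertex can be recolored in a partition into three pairs. For directed cycles this example disappears. By \cite{BHNPR}, an oriented graph with a 3-coloring that allows no move has at least $3n+3$ arcs, which is too many for either surface.

\begin{question}
Is every oriented graph that embeds in the projective plane or the torus $3$-mixing?
\end{question}

\end{document}
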